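\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\Lam}{\Lambda_{\psi}^{\alpha}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[H\"older-differentiability: a short proof]{H\"older-differentiability
of Gibbs distribution functions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the formula of Kesseb\"ohmer and Stratmann for the
Hausdorff dimension of the set on which the distribution function of a Gibbs
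measure has no $\alpha$-H\"older derivative. One estimate describes this set
through approximation by end points of cylinders. The upper bound is then a
geometric series, and the lower bound is a pigeonhole argument which works
directly at the critical exponent. The proof also shows that the Hausdorff
measure of the set is infinite at that exponent.
\end{abstract}

\maketitle

\section{Introduction}

Let $\LL$ be the limit set of a finite conformal iterated function system on
an interval, satisfying the strong separation condition. Write $\phi$ for its
geometric potential and $P$ for the pressure; the definitions are recalled in
Section~\ref{sec:prelim}. Fix $\alpha>0$ and a H\"older-continuous function
$\psi:\LL\to\R$ with
\[
P(\psi)=0\qquad\text{and}\qquad\alpha\phi<\psi<0 .
\]
Let $\nu_\psi$ be the Gibbs measure of $\psi$, and let
$F_\psi(x):=\nu_\psi((-\infty,x])$. The subject of this paper is the set
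\[
\Lam:=\Big\{\xi\in\LL:\ \lim_{\eta\to\xi}
\frac{|F_\psi(\xi)-F_\psi(\eta)|}{|\xi-\eta|^{\alpha}}
\text{ does not exist in }[0,\infty]\Big\}.
\]
We denote the least and the greatest point of $\LL$ by $\underline0$ and
$\underline1$, and put
\[
\chi:=\psi-\alpha\phi>0,\qquad
\theta_i:=\phi(\underline i)/\psi(\underline i)>0\quad(i=0,1),\qquad
\theta:=\min\{\theta_0,\theta_1\}.
\]
Our purpose is a new proof of the following result.

\begin{mainthm}[Kesseb\"ohmer and Stratmann \cite{KS}]
Define $\beta_\alpha:\R\to\R$ by
\begin{equation}\label{eq:beta}
P\big((t-\alpha\beta_\alpha(t))\phi+\beta_\alpha(t)\psi\big)=0 .
\end{equation}
Then exactly one real number $s$ satisfies
\begin{equation}\label{eq:s}
\beta_\alpha(s)+\theta s=0,
\end{equation}
and $\dim_H(\Lam)=s$.
\end{mainthm}

\noindent\textbf{Remarks.}

\smallskip
\noindent\textbf{I.} The theorem contains earlier results of Darst
\cite{Darst93,Darst95}, Morris \cite{Morris}, Falconer \cite{Falconer04} and
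Li \cite{Li}. Its proof in \cite{KS} characterizes $\Lam$ by long blocks of
the letters $0$ and $1$, and organizes these blocks by stopping-time
partitions. For the lower bound it builds a Cantor subset of $\Lam$ from a
rapidly increasing sequence, puts a measure on it, and verifies a Frostman
estimate with exponent $s-\epsilon$ for two kinds of cylinders. Troscheit
\cite{Troscheit} removed the hypothesis $\alpha\phi<\psi$, taking over the
block characterization and the stopping times. Further literature is surveyed
in the introduction of \cite{SYL}.

The proof below needs no stopping-time partitions, no growth condition on a
sequence of scales, and no measure on $\Lam$. In particular, there are no
errors from earlier stages of a construction to control. Given a family of
cylinders whose $s$-dimensional sum is small, we find a point of $\Lam$ outside
the family by repeating one pigeonhole step. The only theorem we quote is the
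existence of Gibbs measures. Since nothing is lost in the exponent, we also
obtain
\[
\HH^s(\Lam)=\infty ,
\]
where $\HH^s$ is the $s$-dimensional Hausdorff measure.

\smallskip
\noindent\textbf{II.} The ingredients have the following origins. The link
between non-differentiability and long runs of extreme letters goes back at
least to Eidswick \cite{Eidswick}, and Proposition~\ref{prop:approx} is a
metric form of the block characterization in \cite{KS}. The auxiliary Gibbs
measure $\mu$ and the analogy with Diophantine approximation are also from
\cite{KS}. Proposition~\ref{prop:approx} exhibits $\Lam$ as a shrinking target
set in the sense of Hill and Velani \cite{HV}. Dimension formulae and
Hausdorff measure statements for sets of this type are known, see
\cite{HV,WZ,AB,He}; we use none of them.

Defeating a given cover by nested intervals is the classical strategy of
Jarn\'{\i}k \cite{Jarnik} and of Baker and Schmidt \cite{BS}. The ratio
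$m(w)/r(w)^s$ which steers our choice of intervals is a supergale of the kind
used by Lutz \cite{Lutz}. Bounding Hausdorff content uniformly in every
cylinder is in the spirit of Falconer \cite{Falconer94}, Eriksson-Bique
\cite{EB} and He \cite{He}. The contribution of this paper is to combine these
ideas into a short and complete proof.

\smallskip
\noindent\textbf{III.} By Lemma~\ref{lem:bowen}, equation \eqref{eq:s} is the
Bowen equation $P(s(\phi-\theta\chi))=0$. Two special cases can be read off
from this form.

\subsection*{\emph{The Ahlfors regular case}}
Let $\psi=\delta\phi$, where $P(\delta\phi)=0$, and let $\alpha>\delta$. Then
$\phi-\theta\chi=(\alpha/\delta)\phi$, which gives Falconer's value
$s=\delta^2/\alpha$.

\subsection*{\emph{The self-similar case}}
For similarities with ratios $r_a$ and a Bernoulli measure with weights
$p_a>r_a^\alpha$, we have $\theta=\min_{i=0,1}\log r_i/\log p_i$, and $s$
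solves $\sum_a r_a^s(r_a^\alpha/p_a)^{\theta s}=1$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Iterated function systems and Gibbs measures}

The setting is that of \cite{KS}. Let $X$ be a compact interval and
$A=\{0,1,\dots,d\}$, with $d\ge1$. For $a\in A$ let $f_a:X\to\Int X$ be a
contraction of class $C^{1+\gamma}$, $\gamma>0$, with $f_a'>0$. The intervals
$f_a(X)$ are pairwise disjoint, $f_0(X)$ being the leftmost and $f_1(X)$ the
rightmost. Put $\lambda:=\max_{a,x}f_a'(x)<1$.

For a word $w=x_1\dots x_n$ over $A$, possibly empty, let $|w|:=n$ and
$f_w:=f_{x_1}\circ\dots\circ f_{x_n}$. We write $w\preceq v$ if $w$ is a prefix
of $v$, and $w\prec v$ if moreover $w\ne v$. We identify an infinite word
$\xi=x_1x_2\dots$ with the point $\bigcap_nf_{x_1\dots x_n}(X)$. These points
form the limit set $\LL$, and $\sigma$ denotes the left shift on it. The
cylinder $[w]=f_w(X)\cap\LL$ consists of the points with prefix $w$. Its least
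and greatest points are $w\underline0$ and $w\underline1$, where
$\underline i=iii\dots$.

The geometric potential is $\phi(\xi):=\log f'_{x_1}(\sigma\xi)$. (In
\cite{KS} the argument is printed as $\xi$, but the estimates there are those
of this standard potential.) For continuous $h:\LL\to\R$ let
\[
S_nh:=\sum_{k=0}^{n-1}h\circ\sigma^k,\qquad
P(h):=\lim_{n\to\infty}\frac1n\log\sum_{|w|=n}\exp\sup_{[w]}S_nh .
\]
The notation $x\ll y$ means $x\le cy$ with $c>0$ depending only on the maps
$f_a$, on $\psi$ and on $\alpha$, and $x\asymp y$ means $x\ll y\ll x$.

We use the following theorem \cite[Chapter~1]{Bowen}. \emph{If $h$ is
H\"older-continuous and $P(h)=0$, then there is a Borel probability measure
$\nu_h$ on $\LL$, the Gibbs measure of $h$, such that
$\nu_h([w])/\exp S_{|w|}h(\xi)$ is bounded away from $0$ and $\infty$,
uniformly over all words $w$ and all $\xi\in[w]$.}

Put
\[
r(w):=\diam f_w(X),\qquad p(w):=\nu_\psi([w]).
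\]
The chain rule gives $f_w'(\sigma^{|w|}\xi)=\exp S_{|w|}\phi(\xi)$ for
$\xi\in[w]$. It also gives the bounded distortion estimate
$|\log f_w'(x)-\log f_w'(y)|\ll\sum_{k\ge0}\lambda^{k\gamma}\ll1$ for
$x,y\in X$. By the mean value theorem and the Gibbs property, therefore,
\begin{gather}
r(w)\asymp\e^{S_{|w|}\phi(\xi)},\qquad p(w)\asymp\e^{S_{|w|}\psi(\xi)}
\qquad(\xi\in[w]),\label{eq:rp}\\
|f_w(x)-f_w(y)|\asymp r(w)\,|x-y|\qquad(x,y\in X).\label{eq:bd}
\end{gather}
In particular, $r(wa)\asymp r(w)$ for $a\in A$, and $\nu_\psi$ has no atoms
because $\psi<0$. As the intervals $f_a(X)$ are a positive distance apart,
\eqref{eq:bd} shows that for distinct $\xi,\eta\in\LL$,
\begin{equation}\label{eq:sep}
|\xi-\eta|\asymp r(w),\quad
\text{where $w$ is the longest common prefix of $\xi$ and $\eta$.}
\end{equation}

\begin{lem}\label{lem:bowen}
The function $\beta_\alpha$ is well defined, and \eqref{eq:s} has a unique
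solution $s$. This solution is positive and satisfies
$P(s(\phi-\theta\chi))=0$.
\end{lem}

\begin{proof}
By the definition of pressure, $\min g\le P(h+g)-P(h)\le\max g$. Since
$\chi>0$, the map $b\mapsto P(t\phi+b\chi)$ is thus an increasing bijection of
$\R$, and \eqref{eq:beta} defines $\beta_\alpha(t)$ as its zero. Hence
$\beta_\alpha(t)=-\theta t$ if and only if $P(t(\phi-\theta\chi))=0$. Since
$\phi-\theta\chi<0$, the map $t\mapsto P(t(\phi-\theta\chi))$ is likewise a
decreasing bijection of $\R$. Its value at $0$ is $\log(d+1)>0$.
\end{proof}

\subsection{The derivative of the distribution function}

For a word $w$ and $i\in\{0,1\}$, define
\[
\rho_i(w):=r(w)\left(\frac{r(w)^\alpha}{p(w)}\right)^{\theta_i}.
\]

\begin{prop}\label{prop:approx}
A point $\xi\in\LL$ belongs to $\Lam$ if and only if there are $i\in\{0,1\}$
and $M>0$ such that
\[
|\xi-w\underline i|\le M\rho_i(w)\quad
\text{for infinitely many prefixes $w$ of $\xi$.}
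\]
\end{prop}

\begin{proof}
Write $Q(\eta):=|F_\psi(\xi)-F_\psi(\eta)|/|\xi-\eta|^\alpha$. Let $w_n$ be the
prefix of $\xi$ of length $n$, and let $\eta_n^0$ and $\eta_n^1$ be the left
and right end points of $f_{w_n}(X)$. They tend monotonically to $\xi$ from
the two sides. Since $\LL$ is a compact subset of $\Int X$, estimate
\eqref{eq:bd} gives $|\xi-\eta_n^i|\asymp r(w_n)$. Consequently
\[
Q(\eta_n^0)+Q(\eta_n^1)\asymp\frac{p(w_n)}{r(w_n)^\alpha}
\asymp\e^{S_n\chi(\xi)}\longrightarrow\infty ,
\]
so $\xi\in\Lam$ if and only if $\liminf_{\eta\to\xi}Q(\eta)<\infty$. If $\eta$
lies between $\eta_{n+1}^i$ and $\eta_n^i$, then $Q(\eta)\gg Q(\eta_{n+1}^i)$,
because $F_\psi$ is monotone and $r(w_{n+1})\asymp r(w_n)$. Hence $\xi\in\Lam$
if and only if $\liminf_nQ(\eta_n^i)<\infty$ for some $i$. It therefore
suffices to show, with $w=w_n$, that
\begin{equation}\label{eq:key}
Q(\eta_n^i)^{\theta_i}\asymp\frac{|\xi-w\underline i|}{\rho_i(w)} .
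\end{equation}

If $\xi=w\underline i$, both sides vanish. Otherwise let $wi^k$, $k\ge0$, be
the longest common prefix of $\xi$ and $w\underline i$. The part of $\LL$
between $\xi$ and $\eta_n^i$ contains $[wi^{k+1}]$ and is contained in
$[wi^k]$. Using \eqref{eq:sep}, and \eqref{eq:rp} at the point
$w\underline i$, we get
\[
Q(\eta_n^i)\asymp\frac{p(w)}{r(w)^\alpha}\,\e^{k\psi(\underline i)},
\qquad
|\xi-w\underline i|\asymp r(w)\,\e^{k\phi(\underline i)} .
\]
Since $\theta_i\psi(\underline i)=\phi(\underline i)$, this proves
\eqref{eq:key}.
\end{proof}

\begin{rem}
If $\eta$ is restricted to $\LL$ in the definition of $\Lam$, the set changes
at most by the countably many points $w\underline i$. Indeed, $\LL$ accumulates
at every other point $\xi\in\LL$ from both sides, and on a gap of $\LL$ the
quotient $Q$ lies between its values at the two ends of the gap. The results
therefore hold under either convention.
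\end{rem}

\section{Proof of the Main Theorem}

Fix $j\in\{0,1\}$ with $\theta_j=\theta$, and write $\rho:=\rho_j$. By
\eqref{eq:rp} we have
$\rho_i(w)\asymp r(w)\exp(-\theta_iS_{|w|}\chi(\xi))$ for $\xi\in[w]$. As
$\chi>0$, it follows that
\begin{equation}\label{eq:order}
\rho_i(w)\ll\rho(w)\ll r(w)\ll\lambda^{|w|}\qquad(i=0,1).
\end{equation}
Let $s$ be as in Lemma~\ref{lem:bowen}, and let $\mu$ be the Gibbs measure of
$s(\phi-\theta\chi)$. Then
\begin{equation}\label{eq:mu}
\mu([w])\asymp\rho(w)^s\asymp r(w)^s\,\e^{-s\theta S_{|w|}\chi(\xi)}
\qquad(\xi\in[w]).
\end{equation}

\subsection{The upper bound}

Let $t>s$. By \eqref{eq:order} and \eqref{eq:mu},
\[
\sum_w\rho(w)^t\le\mathrm{const}\cdot
\sum_{n\ge0}\lambda^{n(t-s)}\sum_{|w|=n}\mu([w])<\infty .
\]
For $M\in\N$, let $E_M$ be the set of $\xi$ such that
$|\xi-w\underline i|\le M\rho(w)$ for infinitely many pairs $(w,i)$. For every
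$N$, this set is covered by the intervals with centre $w\underline i$ and
radius $M\rho(w)$, where $|w|\ge N$ and $i\in\{0,1\}$. Letting $N\to\infty$
gives $\HH^t(E_M)=0$. Proposition~\ref{prop:approx} and \eqref{eq:order} show
that $\Lam\subset\bigcup_ME_M$. Hence $\dim_H(\Lam)\le s$.

\subsection{The lower bound}

For a word $u$ let $u^*:=uj^k$, where $k\ge0$ is least with
$r(uj^k)\le\rho(u)$. We need three facts.
\begin{itemize}
\item[(a)] \emph{A point which lies in $[u^*]$ for infinitely many words $u$
belongs to $\Lam$.} This follows from Proposition~\ref{prop:approx}, since
$[u^*]$ contains $u\underline j$ and has diameter at most $\rho(u)$.

\item[(b)] \emph{We have $r(u^*)^s\gg\mu([u])$.} By \eqref{eq:mu}, this says
that $r(u^*)\gg\rho(u)$. For $k=0$ that is part of \eqref{eq:order}, and for
$k\ge1$ we have $r(u^*)\asymp r(uj^{k-1})>\rho(u)$.

\item[(c)] \emph{There is $C\ge1$ such that
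$\mu([v])/r(v)^s\le C\mu([w])/r(w)^s$ whenever $w\preceq v$.} To see this,
apply \eqref{eq:mu} to $v$ and $w$ with the same $\xi\in[v]$, and use
$\chi>0$.
\end{itemize}

\begin{prop}\label{prop:cover}
Let $\epsilon:=1/(2C)$. If $\omega$ is a word and $V$ is a set of words whose
cylinders cover $\Lam\cap[\omega]$, then
$\sum_{v\in V}r(v)^s>\epsilon\,r(\omega)^s$.
\end{prop}

\begin{proof}
Suppose that $\sum_{v\in V}r(v)^s\le\epsilon\,r(\omega)^s$. For a word $w$ put
\[
m(w):=\sum_{v\in V,\ w\preceq v}r(v)^s .
\]
Call $w$ \emph{light} if $m(w)\le\epsilon\,r(w)^s$, and \emph{free} if no
prefix of $w$, including $w$ itself, lies in $V$. A light word is not in $V$,
since $\epsilon<1$. All prefixes of $\omega$ are light, so $\omega$ is light
and free.

We claim that \emph{if $w$ is light and free, then there is a word $u\succ w$
such that $u^*$ is light and free.} Since $w$ is light, (c) gives
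\[
\sum_{v\in V,\ w\preceq v}\mu([v])\le C\,\frac{\mu([w])}{r(w)^s}\,m(w)
\le\frac{\mu([w])}2 .
\]
For $n>|w|$, let $U_n$ be the set of free words of length $n$ which extend $w$.
Since $w$ is free, an extension of $w$ which is not free has a prefix $v\in V$
with $w\preceq v$. Hence $\sum_{u\in U_n}\mu([u])\ge\mu([w])/2$. By (b),
uniformly in $n$,
\[
\sum_{u\in U_n}r(u^*)^s\gg\mu([w])>0 .
\]
On the other hand,
\[
\sum_{u\in U_n}m(u)\le\sum_{v\in V,\ |v|\ge n}r(v)^s\longrightarrow0
\qquad(n\to\infty).
\]
So for large $n$ some $u\in U_n$ satisfies $m(u)\le\epsilon\,r(u^*)^s$. Every
word $z$ with $u\preceq z\preceq u^*$ is then light, because
\[
m(z)\le m(u)\le\epsilon\,r(u^*)^s\le\epsilon\,r(z)^s .
\]
In particular, none of these words lies in $V$. As $u$ is free, $u^*$ is free
as well as light, and the claim is proved.

Starting from $\omega$ and applying the claim repeatedly, we obtain words
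\[
\omega\prec u_1\preceq u_1^*\prec u_2\preceq u_2^*\prec\cdots
\]
with every $u_l^*$ free. The point of $\LL$ with these prefixes lies in
$\Lam\cap[\omega]$ by (a), but it has no prefix in $V$. This contradicts the
covering assumption.
\end{proof}

It remains to pass from cylinders to arbitrary covers. If $E\subset\LL$ has at
least two points and $v$ is the longest common prefix of its points, then
$E\subset[v]$, and $r(v)\ll\diam E$ by \eqref{eq:sep}. A single point lies in
cylinders $[v]$ with $r(v)^s$ arbitrarily small. Proposition~\ref{prop:cover}
therefore yields
\begin{equation}\label{eq:content}
\HH^s(\Lam\cap[\omega])\gg r(\omega)^s\qquad\text{for every word }\omega .
\end{equation}
Taking the empty word gives $\dim_H(\Lam)\ge s$, and the Main Theorem is
proved.\qed

\medskip
Finally, summing \eqref{eq:content} over the words of length $n$ and using
\eqref{eq:mu}, we find
\[
\HH^s(\Lam)\gg\sum_{|\omega|=n}r(\omega)^s\gg\e^{ns\theta\min\chi}
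\qquad\text{for all }n.
\]
Thus $\HH^s(\Lam)=\infty$, as stated in Remark~I.

\begin{thebibliography}{99}

\bibitem{AB} D.~Allen and B.~B\'ar\'any, \emph{On the Hausdorff measure of
shrinking target sets on self-conformal sets}, Mathematika \textbf{67} (2021),
807--839. arXiv:1911.03410.

\bibitem{BS} A.~Baker and W.~M.~Schmidt, \emph{Diophantine approximation and
Hausdorff dimension}, Proc. London Math. Soc. (3) \textbf{21} (1970), 1--11.

\bibitem{Bowen} R.~Bowen, \emph{Equilibrium states and the ergodic theory of
Anosov diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.

\bibitem{Darst93} R.~Darst, \emph{The Hausdorff dimension of the
nondifferentiability set of the Cantor function is $[\ln(2)/\ln(3)]^2$}, Proc.
Amer. Math. Soc. \textbf{119} (1993), 105--108.

\bibitem{Darst95} R.~Darst, \emph{Hausdorff dimension of sets of
non-differentiability points of Cantor functions}, Math. Proc. Cambridge
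Philos. Soc. \textbf{117} (1995), 185--191.

\bibitem{Eidswick} J.~A.~Eidswick, \emph{A characterization of the
nondifferentiability set of the Cantor function}, Proc. Amer. Math. Soc.
\textbf{42} (1974), 214--217.

\bibitem{EB} S.~Eriksson-Bique, \emph{A new Hausdorff content bound for limsup
sets}, arXiv:2201.13412.

\bibitem{Falconer94} K.~J.~Falconer, \emph{Sets with large intersection
properties}, J. London Math. Soc. (2) \textbf{49} (1994), 267--280.

\bibitem{Falconer04} K.~J.~Falconer, \emph{One-sided multifractal analysis and
points of non-differentiability of devil's staircases}, Math. Proc. Cambridge
Philos. Soc. \textbf{136} (2004), 167--174.

\bibitem{He} Y.~He, \emph{A unified approach to mass transference principle
and large intersection property}, arXiv:2402.00513.

\bibitem{HV} R.~Hill and S.~L.~Velani, \emph{The ergodic theory of shrinking
targets}, Invent. Math. \textbf{119} (1995), 175--198.

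\bibitem{Jarnik} V.~Jarn\'{\i}k, \emph{Diophantische Approximationen und
Hausdorffsches Mass}, Mat. Sb. \textbf{36} (1929), 371--382.

\bibitem{KS} M.~Kesseb\"ohmer and B.~O.~Stratmann,
\emph{H\"older-differentiability of Gibbs distribution functions}, Math. Proc.
Cambridge Philos. Soc. \textbf{147} (2009), 489--503. We refer to the version
of November 2007, arXiv:0711.4698.

\bibitem{Li} W.~Li, \emph{Non-differentiability points of Cantor functions},
Math. Nachr. \textbf{280} (2007), 140--151.

\bibitem{Lutz} J.~H.~Lutz, \emph{Dimension in complexity classes}, SIAM J.
Comput. \textbf{32} (2003), 1236--1259.

\bibitem{Morris} J.~Morris, \emph{The Hausdorff dimension of the
nondifferentiability set of a nonsymmetric Cantor function}, Rocky Mountain J.
Math. \textbf{32} (2002), 357--370.

\bibitem{SYL} Y.~Shi, Z.~Yang and J.~J.~Luo, \emph{Local scaling and dimension
distortion of generalized Cantor functions}, arXiv:2608.22423.

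\bibitem{Troscheit} S.~Troscheit, \emph{H\"older differentiability of
self-conformal devil's staircases}, Math. Proc. Cambridge Philos. Soc.
\textbf{156} (2014), 295--311. arXiv:1301.1286.

\bibitem{WZ} B.-W.~Wang and G.-H.~Zhang, \emph{A dynamical dimension
transference principle for dynamical Diophantine approximation}, Math. Z.
\textbf{298} (2021), 161--191.

\end{thebibliography}

\end{document}
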